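# Termination of Triangular Polynomial Loops Without Closed Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hark, Frohn, and Giesl proved that termination of triangular weakly non-linear loops (*twn*-loops) over a ring $\mathcal S$ reduces to the existential fragment of the first-order theory of $\mathcal S$. So termination is decidable over $\mathbb R$, and non-termination is semi-decidable over $\mathbb Z$ and $\mathbb Q$. Their proof computes a closed form for the iterated update and analyzes its dominant terms.

We give a short, self-contained proof of the full theorem that never solves a recurrence. From each polynomial of the guard, we form finitely many weighted differences, with the weights in increasing order. The last difference that does not vanish at the initial state determines the eventual sign of the polynomial.

The same differences yield witnesses for non-termination. They also show that for rational constants, termination over $\mathbb R$ is in EXPTIME.

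## 1 Introduction

Since *termination* of programs is undecidable, *complete* techniques exist only for restricted classes of programs. One of the few such classes with non-linear arithmetic consists of the *twn*-loops. Their guards are arbitrary Boolean combinations of polynomial inequations, and their updates are triangular (see Sect. 2). The main theorem of Hark, Frohn, and Giesl [7, Thm. 4.10] reduces termination of these loops to the validity of an existential formula.

The proof in [7] first eliminates negative coefficients by a loop transformation. It then computes *closed forms* for the values after $n$ iterations, as poly-exponential expressions with case distinctions on $n$. These expressions are inserted into the guard and normalized, and their addends are ordered by asymptotic growth. A further argument handles disjunctions. The related reductions that we know of [4, 11, 17, 18, 19] rely on closed forms as well.

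We show that this detour is unnecessary. Let $T$ be the operator that substitutes two iterations of the update into a polynomial. Our proof consists of two observations:

- Every polynomial is annihilated by a product of operators $T-\lambda$ with $\lambda\ge 0$, because such an operator can cancel its largest monomial (Lemma 3.1).
- If these operators are applied in *increasing order* of $\lambda$, then the intermediate results determine the eventual sign of the polynomial on every run (Lemma 3.4).

The theorem follows at once (Thm. 3.5), for all rings and guards treated in [7]. The reduction only adds, multiplies, and compares numbers, and its correctness proof uses no result on recurrences or matrices.

After the preliminaries in Sect. 2, the whole proof is given in Sect. 3. Sect. 4 and 5 present two by-products, on witnesses and on complexity. They are not needed for the main theorem, and their proofs are in App. A. Related work is discussed in Sect. 6.

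## 2 Preliminaries

We use the setting of [7]. Let $\mathcal S$ be a ring with $\mathbb Z\subseteq\mathcal S\subseteq\mathbb R$, for instance $\mathbb Z$, $\mathbb Q$, $\mathbb R$, or the field $\mathbb R_{\mathbb A}$ of real algebraic numbers. A *polynomial* is a polynomial in $\vec x=(x_1,\dots,x_d)$ whose coefficients are algebraic numbers from $\mathcal S$. Such numbers can be added, multiplied, and compared effectively.

A *loop* $(\varphi,\vec u)$ is a program
$$\textbf{while } (\varphi) \textbf{ do } \vec x\leftarrow\vec u .$$
The *update* $\vec u$ is a vector of $d$ polynomials. The *guard* $\varphi$ is built with $\land$ and $\lor$ from atoms $f\rhd 0$, where $f$ is a polynomial and ${\rhd}\in\{\ge,>\}$. Negations and equations can be expressed in this way. We write $f(\vec u)$ and $\varphi(\vec u)$ for the results of substituting $\vec u$ for $\vec x$, and $\vec u^{\,n}$ for the $n$-fold composition of $\vec u$.

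**Definition 2.1 (*twn*-Loop).** A loop is *triangular and weakly non-linear* (*twn*) if, after renumbering the variables,
$$u_i=c_i\cdot x_i+p_i\qquad\text{for all }1\le i\le d,$$
where $c_i\in\mathcal S$ and $p_i$ is a polynomial in $x_{i+1},\dots,x_d$.

**Definition 2.2 (Termination).** A point $\vec e\in\mathbb R^d$ is a *witness for non-termination* if $\varphi(\vec u^{\,n}(\vec e))$ holds for all $n\in\mathbb N$. It is a *witness for eventual non-termination* if this holds for all large enough $n$. The loop *terminates over* $\mathcal S$ if $\mathcal S^d$ contains no witness for non-termination.

**Example 2.3.** Our running example is the *twn*-loop
$$\mathbf L:\qquad \textbf{while } (x_1>0)\textbf{ do } (x_1,x_2)\leftarrow(2x_1-x_2^2,\;-x_2).$$

The *existential fragment* $\mathrm{Th}_\exists(\mathcal S)$ consists of the formulas $\exists\vec y\in\mathcal S^\ell.\ \xi$, where $\xi$ is a Boolean combination of polynomial inequations with rational coefficients. We may also allow algebraic constants $\alpha\in\mathcal S$ in $\xi$. Indeed, $\alpha$ can be replaced by a new existentially quantified variable, which is constrained by the minimal polynomial of $\alpha$ and an isolating interval with rational endpoints.

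## 3 Reducing Termination of *twn*-Loops to $\mathrm{Th}_\exists(\mathcal S)$

Fix a *twn*-loop $(\varphi,\vec u)$. As the $c_i$ may be negative, we consider two iterations at a time, as in [4, 7]. So we define
$$\psi=\varphi\land\varphi(\vec u)\qquad\text{and}\qquad Tf=f(\vec u^{\,2}).$$
Then $T$ is a linear operator on polynomials, and $(T-\lambda)f$ stands for $Tf-\lambda f$.

**Lemma 3.1 (Annihilation).** *For every polynomial $f$, one can compute $r,k\in\mathbb N$ and numbers $0<\lambda_1\le\dots\le\lambda_k$ from $\mathcal S$ such that*
$$(T-\lambda_k)\cdots(T-\lambda_1)\,T^r f=0 .$$

*Proof.* Order the monomials lexicographically, with $x_1\succ\dots\succ x_d$. This is a well-order that is compatible with multiplication, and all monomials of $p_i$ are smaller than $x_i$. So substituting $\vec u$ into a monomial $m=x_1^{z_1}\cdots x_d^{z_d}$ gives $c_m\cdot m$ plus smaller monomials, where $c_m=c_1^{z_1}\cdots c_d^{z_d}$. Substituting twice, we get
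$$Tm=c_m^2\cdot m+\text{smaller monomials}.$$
Hence, if $m$ is the largest monomial of a polynomial $g\ne0$, then all monomials of $(T-c_m^2)g$ are smaller than $m$. Starting with $f$ and repeating this step, we reach $0$ after finitely many steps.

Thus, $f$ is annihilated by a product of operators $T-\lambda$ with $\lambda\ge0$. These operators commute, so we can sort them by $\lambda$. Let $r$ be the number of factors with $\lambda=0$. ∎

**Definition 3.2 (Differences).** With the numbers computed in Lemma 3.1, the *differences* of $f$ are the polynomials
$$f_1=T^rf\qquad\text{and}\qquad f_{j+1}=(T-\lambda_j)f_j\quad\text{for }1\le j\le k.$$
In particular, $f_{k+1}=0$.

**Example 3.3.** For $\mathbf L$, we have $\vec u^{\,2}=(4x_1-3x_2^2,\;x_2)$. For $f=x_1$, we compute $(T-4)f=-3x_2^2$ and $(T-1)(-3x_2^2)=0$. So $r=0$, and sorting gives $\lambda_1=1$ and $\lambda_2=4$. The differences are $f_1=x_1$, $f_2=3(x_1-x_2^2)$, and $f_3=0$.

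Along a run, $f_{j+1}$ is added to $\lambda_j f_j$ every two iterations. Since $\lambda_{j+1}\ge\lambda_j$, a non-vanishing $f_{j+1}$ grows fast enough to impose its sign on $f_j$. This is the idea of the next lemma.

**Lemma 3.4 (Eventual Sign).** *Let $\vec e\in\mathbb R^d$. Let $s$ be the sign of the last non-zero number among $f_1(\vec e),\dots,f_k(\vec e)$, and let $s=0$ if there is none. Then $f(\vec u^{\,2n}(\vec e))$ has the sign $s$ for all large enough $n$.*

*Proof.* Let $a_j(n)=f_j(\vec u^{\,2n}(\vec e))$. As $a_1(n)=f(\vec u^{\,2(n+r)}(\vec e))$, it suffices to show that $a_1(n)$ eventually has the sign $s$. By Def. 3.2, we have $a_{k+1}(n)=0$ and
$$a_j(n+1)=\lambda_j\,a_j(n)+a_{j+1}(n)\qquad\text{for }1\le j\le k. \tag{1}$$

Let $\ell$ be the largest index with $a_\ell(0)\ne0$, or $\ell=0$ if there is none. By (1) and downward induction on $j$, the sequence $a_j$ is identically zero for all $j>\ell$. This settles the case $\ell=0$.

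Otherwise, we may assume $a_\ell(0)>0$, as (1) is preserved when all $a_j$ are negated. We show the following for $j=\ell,\dots,1$:
$$\text{there is an }\varepsilon>0\text{ with }a_j(n)\ge\varepsilon\,\lambda_j^n\text{ for all large enough }n. \tag{2}$$
For $j=\ell$, this holds since $a_\ell(n)=a_\ell(0)\,\lambda_\ell^n$. If (2) holds for $j+1$, then (1) and $\lambda_{j+1}\ge\lambda_j$ give
$$\frac{a_j(n+1)}{\lambda_j^{n+1}}-\frac{a_j(n)}{\lambda_j^{n}}\;=\;\frac{a_{j+1}(n)}{\lambda_j^{n+1}}\;\ge\;\frac{\varepsilon}{\lambda_j}$$
for all large enough $n$. So $a_j(n)/\lambda_j^n$ tends to $\infty$, which proves (2) for $j$. The case $j=1$ yields the claim. ∎

The conditions $s>0$ and $s\ge0$ are expressed by the formulas
$$\mathrm{ev}(f>0)=\bigvee_{j=1}^k\Big(f_j>0\land\bigwedge_{i=j+1}^k f_i=0\Big),\qquad \mathrm{ev}(f\ge0)=\mathrm{ev}(f>0)\lor\bigwedge_{i=1}^k f_i=0 .$$
Let $\mathrm{ev}(\psi)$ result from $\psi$ by replacing every atom $f\rhd0$ with $\mathrm{ev}(f\rhd0)$. This formula is computable by Lemma 3.1, and its constants are algebraic numbers from $\mathcal S$. We obtain [7, Thm. 4.10], together with the description of all eventual witnesses from [7, Lemma 4.12].

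**Theorem 3.5 (Reducing Termination).** *Let $(\varphi,\vec u)$ be a twn-loop.*

*(a) A point $\vec e\in\mathbb R^d$ witnesses eventual non-termination iff $\mathrm{ev}(\psi)(\vec e)$ holds.*

*(b) The loop is non-terminating over $\mathcal S$ iff $\exists\vec x\in\mathcal S^d.\ \mathrm{ev}(\psi)$ is valid. Thus, termination of twn-loops over $\mathcal S$ is reducible to $\mathrm{Th}_\exists(\mathcal S)$.*

*Proof.* (a) By the definition of $\psi$, the point $\vec e$ witnesses eventual non-termination iff $\psi(\vec u^{\,2n}(\vec e))$ holds for all large enough $n$. By Lemma 3.4, for all large enough $n$, each of the finitely many atoms $f\rhd0$ of $\psi$ has the same truth value at $\vec u^{\,2n}(\vec e)$ as $\mathrm{ev}(f\rhd0)$ has at $\vec e$. For these $n$, the truth values of $\psi(\vec u^{\,2n}(\vec e))$ and $\mathrm{ev}(\psi)(\vec e)$ therefore agree.

(b) Every witness for non-termination is an eventual one. Conversely, if $\vec e\in\mathcal S^d$ is an eventual witness, then $\vec u^{\,n}(\vec e)\in\mathcal S^d$ is a witness for large enough $n$. So (b) follows from (a). ∎

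The proof of (b) only uses that $\vec u$ maps $\mathcal S^d$ into itself. So it also applies to termination on any update-invariant subset of $\mathbb R^d$, as required for the transformations of [7, Sect. 5].

**Example 3.6.** For $\mathbf L$, the formula $\psi$ is $f>0\land g>0$ with $f=x_1$ and $g=2x_1-x_2^2$. The differences of $f$ are in Ex. 3.3, and those of $g$ are $g_1=g$, $g_2=6(x_1-x_2^2)$, and $g_3=0$. So $\mathrm{ev}(\psi)$ is equivalent to $x_1\ge x_2^2\land x_1>0$. It holds at $(1,1)$, so $\mathbf L$ does not terminate over $\mathbb Z$.

This example also shows why we sort. With the order $4,1$, the last non-zero difference of $f$ at $(1,1)$ would be $-3$, although $x_1$ keeps the value $1$ on this run.

By Tarski's theorem [16], the first-order theory of $\mathbb R$ is decidable, and $\mathbb R$ and $\mathbb R_{\mathbb A}$ satisfy the same first-order sentences. Over $\mathbb Z$ and $\mathbb Q$, one can enumerate all points and evaluate $\mathrm{ev}(\psi)$. This gives [7, Cor. 4.11].

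**Corollary 3.7 ((Semi-)Deciding (Non-)Termination).** *A twn-loop terminates over $\mathbb R$ iff it terminates over $\mathbb R_{\mathbb A}$, and this is decidable. Over $\mathbb Z$ and $\mathbb Q$, non-termination of twn-loops is semi-decidable.*

## 4 Computing Witnesses for Non-Termination

A model of $\mathrm{ev}(\psi)$ may violate the guard for an initial number of iterations that depends on the model. In [8], this number is bounded by a separate analysis of the closed forms. With differences, a change of the formula suffices. Let
$$\mathrm{rec}(f\rhd0)\;=\;f_1\rhd0\;\land\;\bigwedge_{j=2}^k f_j\ge0,$$
and define $\mathrm{rec}(\psi)$ atom by atom. Let $R$ be the largest of the numbers $r$ from Lemma 3.1 for the atoms of $\psi$. If all $c_i$ are non-zero, then $R=0$.

**Theorem 4.1 (Witnesses).** *Let $\vec e\in\mathbb R^d$.*

*(a) If $\mathrm{rec}(\psi)(\vec e)$ holds, then $\vec u^{\,2R}(\vec e)$ witnesses non-termination.*

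*(b) If $\vec e$ witnesses eventual non-termination, then $\mathrm{rec}(\psi)(\vec u^{\,2n}(\vec e))$ holds for all large enough $n$.*

So $\mathrm{rec}(\psi)$ can replace $\mathrm{ev}(\psi)$ in Thm. 3.5 (b). Moreover, if the guard is a conjunction, then so is $\mathrm{rec}(\psi)$.

## 5 Complexity of Deciding Termination

In [7, Sect. 7.2], termination of *twn*-loops over $\mathbb R$ is shown to be in 3-EXPTIME, and in EXPTIME for a bounded number of variables. These bounds allow algebraic constants. For rational constants, our reduction gives better ones. We assume that polynomials are given as sums of monomials, with coefficients in binary and exponents in unary.

**Theorem 5.1 (Membership in EXPTIME).** *Consider twn-loops with rational constants.*

*(a) The formula $\mathrm{ev}(\psi)$ is computable in exponential time. Polynomial time suffices if $d$ is fixed, or if the guard and the update are linear.*

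*(b) Termination over $\mathbb R$ is in EXPTIME, and it is in P for every fixed $d$.*

## 6 Conclusion and Related Work

We reduced termination of *twn*-loops to $\mathrm{Th}_\exists(\mathcal S)$ by cancelling largest monomials and sorting the resulting factors. A single telescoping argument replaces the computation, normalization, and asymptotic analysis of closed forms.

### Related Work

Thm. 3.5 and Cor. 3.7 are due to Hark, Frohn, and Giesl [7], who generalized the result of [4] on triangular linear loops. From these papers, we keep the combination of two iterations ("chaining") and the lexicographic shape of the final formula. Eventual non-termination goes back to [2, 13, 17]. Zhu and Kincaid [19] also treat Boolean guards atom by atom, for linear loops with integer eigenvalues and by means of dominant terms. Closed forms remain the basis of recent work on these classes of loops [5, 11].

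The action of the update on monomials underlies the linearization of de Oliveira, Bensalem, and Prevosto [12]. The lexicographic argument in Lemma 3.1 is close to the proof in [7, Sect. 6] that linearized loops are triangular. The weights in the proof of Thm. 5.1 are the bounds on the "dependency degree" from that section. In contrast to these works, we never construct a linearized loop.

The partial products $(T-\lambda_j)\cdots(T-\lambda_1)$ are classical. They form a Newton basis and occur in Putzer's algorithm [14] and its discrete version [3]. Iterated differences are used for multiphase ranking functions and recurrent sets in [1], and in the recent decidability proof for linear constraint loops over $\mathbb R$ [10]. Invariant cones [9] and scaled differences [6] serve as positivity certificates for recurrent sequences, in the spirit of Sect. 4.

We therefore do not claim that Lemma 3.4 is new as a fact about sequences. Our contribution is to apply sorted differences directly to the polynomials of the guard, which makes closed forms unnecessary for the theorem of [7].

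## References

1. Ben-Amram AM, Doménech JJ, Genaim S (2019) Multiphase-linear ranking functions and their relation to recurrent sets. In: Proc. SAS, LNCS 11822, pp 459–480
2. Braverman M (2006) Termination of integer linear programs. In: Proc. CAV, LNCS 4144, pp 372–385
3. Elaydi SN, Harris WA (1998) On the computation of $A^n$. SIAM Rev 40(4):965–971
4. Frohn F, Giesl J (2019) Termination of triangular integer loops is decidable. In: Proc. CAV, LNCS 11562; arXiv:1905.08664
5. Frohn F, Giesl J, Giesl P, Lommen N (2026) On deciding constant runtime of linear loops. arXiv:2601.08492
6. Hagihara F (2026) Positivity proofs for third-order holonomic sequences via differences scaled by rational functions. arXiv:2611.10920
7. Hark M, Frohn F, Giesl J. Termination of triangular polynomial loops. arXiv:1910.11588. Conference version in Proc. SAS 2020, LNCS 12389, pp 89–112
8. Hark M, Frohn F, Giesl J (2020) Polynomial loops: Beyond termination. In: Proc. LPAR, EPiC 73, pp 279–297
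9. Ibrahim A, Salvy B (2024) Positivity proofs for linear recurrences through contracted cones. arXiv:2412.08576
10. Karimov T, Ouaknine J, Worrell J (2026) Termination is decidable for linear constraint loops over the reals. arXiv:2612.11770
11. Lommen N, Meyer É, Giesl J (2026) KoAT: Automatic complexity and termination analysis of integer programs. arXiv:2606.28542
12. de Oliveira S, Bensalem S, Prevosto V (2016) Polynomial invariants by linear algebra. In: Proc. ATVA, LNCS 9938, pp 479–494
13. Ouaknine J, Pinto JS, Worrell J (2015) On termination of integer linear loops. In: Proc. SODA, pp 957–969
14. Putzer EJ (1966) Avoiding the Jordan canonical form in the discussion of linear systems with constant coefficients. Amer Math Monthly 73(1):2–7
15. Renegar J (1992) On the computational complexity and geometry of the first-order theory of the reals, Part I. J Symb Comput 13(3):255–300
16. Tarski A (1951) A Decision Method for Elementary Algebra and Geometry. University of California Press
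17. Tiwari A (2004) Termination of linear programs. In: Proc. CAV, LNCS 3114, pp 70–82
18. Xia B, Zhang Z (2010) Termination of linear programs with nonlinear constraints. J Symb Comput 45(11):1234–1249
19. Zhu S, Kincaid Z (2021) Reflections on termination of linear loops. In: Proc. CAV; arXiv:2105.13941

## A Proofs for Sect. 4 and 5

### A.1 Proof of Thm. 4.1

For an atom $f\rhd0$ of $\psi$, we use the notation from the proof of Lemma 3.4.

(a) Suppose that $\mathrm{rec}(f\rhd0)$ holds at $\vec e$. By (1), $\lambda_j>0$, and induction on $n$, we have $a_1(n)\rhd0$ and $a_j(n)\ge0$ for all $j$ and $n$. Hence, $f\rhd0$ holds at $\vec u^{\,2n}(\vec e)$ for all $n\ge r$. As $\psi$ only uses the connectives $\land$ and $\lor$, it follows that $\mathrm{rec}(\psi)(\vec e)$ implies $\psi(\vec u^{\,2n}(\vec e))$ for all $n\ge R$.

(b) By Thm. 3.5 (a), $\mathrm{ev}(\psi)(\vec e)$ holds. Consider an atom for which $\mathrm{ev}(f\rhd0)$ holds at $\vec e$, i.e., $s\rhd0$. If $s=0$, then $\rhd$ is $\ge$ and all $a_j$ vanish. If $s=1$, then $a_1,\dots,a_\ell$ are eventually positive by (2), and the other $a_j$ vanish. In both cases, $\mathrm{rec}(f\rhd0)$ holds at $\vec u^{\,2n}(\vec e)$ for all large enough $n$. The claim follows, again because $\psi$ only uses $\land$ and $\lor$. ∎

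### A.2 Proof of Thm. 5.1

(a) Let $N$ be the size of the loop, and let $\delta$ be the maximum of $1$ and the degrees in $\varphi$ and $\vec u$. Then $d,\delta\le N$. Give $x_i$ the weight $\delta^{d-i}$, and let the weight of a monomial be the sum of the weights of its factors. Every monomial of $u_i$ has weight at most $\delta^{d-i}$, so substituting $\vec u$ does not increase weights.

Let $V$ be the $\mathbb Q$-vector space spanned by the monomials of weight at most $D=\delta^d$, and let $M=\dim V$. Then $D<M\le(D+1)^d$. The space $V$ contains the polynomials of $\psi$, is closed under $T$, and only contains polynomials of degree at most $D$. So the procedure of Lemma 3.1 stops after at most $M$ steps, i.e., $r+k\le M$.

To bound the coefficients, let $q$ be the product of all denominators in the loop. Let $\|g\|$ denote the sum of the absolute values of the coefficients of $g$, and let $H=\max\{q,\|qu_1\|,\dots,\|qu_d\|\}$. Then $\log H\in O(N)$. For each monomial $m\in V$, the polynomial $q^D\,m(\vec u)$ has integer coefficients and norm at most $H^D$. So $q^{2D}T$ acts on $V$ by an integer matrix whose columns have norm at most $H^{2D}$, and the numbers $q^{2D}c_m^2$ are its diagonal entries.

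Thus, one application of $T$ or $T-c_m^2$ multiplies the common denominator of a polynomial by $q^{2D}$ and the norm of its numerator by at most $2H^{2D}$. Hence, all coefficients that occur have $O(MDN)$ bits, and $\mathrm{ev}(\psi)$ is computable in time polynomial in $N$ and $M$. We have $M\le(N^d+1)^d$, which is $2^{N^{O(1)}}$ in general and polynomial in $N$ for fixed $d$. For linear loops, $M=d+1$.

(b) We use the following result of Renegar [15, Thm. 1.1]. Consider an existential sentence over $\mathbb R$ with $d$ variables and $t$ integer polynomials of degree at most $D'\ge2$, whose coefficients have at most $B$ bits. It can be decided in time $B^{O(1)}\cdot(tD')^{O(d)}$, plus $(tD')^{O(d)}$ evaluations of its Boolean structure.

After clearing denominators, $\exists\vec x\in\mathbb R^d.\ \mathrm{ev}(\psi)$ is such a sentence with $D'=D+1$, $t\in O(NM)$, and $B\in O(MDN)$. So the total time is $(NM)^{O(d)}$. This is $2^{N^{O(1)}}$ in general and polynomial in $N$ for fixed $d$. ∎
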